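\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Hilb}{Hilb}
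\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}

\title{\textbf{Projective Models of Genus 21 K3 Surfaces via Pairs of Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng proved that a general polarized K3 surface of genus $21$ is the zero locus of a section of a rank-ten bundle on the Kronecker moduli space $N(3;3,4)$. He deduced that $\MM_{21}$ is unirational and that the generalized Franchetta conjecture is true in genus $21$. We give a short proof of the whole theorem, without computing any cohomology of the universal bundles or any intersection number on the ambient space. An elementary count of plane cubics through two sextuples of points controls the cycles on the square of the generic zero locus. This shows that the zero locus is a K3 surface whose Picard group is generated by the polarization. The degree, the Mukai vectors and the number of moduli are then forced by Mukai's inequality $v^2\ge-2$.
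\end{abstract}

\section{Introduction and main results}\label{sec:intro}

\subsection{Historical background}

Let $\MM_g$ be the moduli space of primitively polarized complex K3 surfaces of degree $2g-2$. It is irreducible of dimension $19$. For $g=6,\dots,10,12,13,18,20$, Mukai \cite{Muk88,Muk92,Muk06} exhibited its general member as the zero locus of a section of a vector bundle on a homogeneous variety. For $g=16$ he used a moduli space of Kronecker modules instead \cite{Muk16}. Each such model makes $\MM_g$ unirational, and Pavic, Shen and Yin \cite{PSY17} used these models to prove O'Grady's generalized Franchetta conjecture in the same genera.

Meng \cite{Men26a}, answering a question of Manivel, recently added $g=21$ to the list. His proof computes the cohomology of several bundles on the zero locus from the Koszul complex. This requires Teleman quantization, including its boundary case, over eighteen Harder--Narasimhan strata, together with an exceptional collection on the sixfold $N(3;2,3)$. The outcome is that the Kodaira--Spencer map has rank $19$. Members of Picard rank one therefore exist, and a further argument with spherical bundles shows that the polarization is primitive. The sequel \cite{Men26b} applies the same method in genus $15$. We know of no other proof of the genus $21$ theorem.

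Here we reverse the order of the argument. We determine the Picard group first, by a dimension count in the plane. After that, none of the cohomological computations is needed.

\subsection{Setup and statement of main results}

Fix a three-dimensional vector space $W$. Let $X=N(3;3,4)$ be the moduli space of stable $4\times3$ matrices with entries in $W$, up to row and column operations. This smooth projective twelvefold carries a universal matrix $\shF^*\to\shE^*\otimes W$, where $\shE$ and $\shF$ have ranks $4$ and $3$. We normalize them so that $\det\shE=\det\shF=L$ is the ample generator of $\Pic(X)$. Put
\[
\WW=\shF^{\oplus2}\oplus\shE .
\]
If $S=Z(\sigma)$ is the zero locus of a section of $\WW$, then $E$, $F$ and $h$ denote the restrictions of $\shE$, $\shF$ and $c_1(L)$ to $S$. The following is \cite[Theorem~1.1]{Men26a}.

\begin{thm}[Meng]\label{thm:main}
Let $\sigma\in H^0(X,\WW)$ be general. Then $S=Z(\sigma)$ is a smooth K3 surface, and:
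\begin{enumerate}[(i)]
\item the ample class $h\in H^2(S,\bz)$ is primitive, of square $40$;
\item $E$ and $F$ are slope-stable with respect to $h$, and $v(E)=(4,h,5)$, $v(F)=(3,h,7)$;
\item the classifying map $\sigma\mapsto(S,h)$ to $\MM_{21}$ is dominant.
\end{enumerate}
Thus the construction yields the general member of $\MM_{21}$. Moreover, $\MM_{21}$ is unirational (Corollary~\ref{cor:unirational}) and the generalized Franchetta conjecture is true for $g=21$ (Corollary~\ref{cor:franchetta}).
\end{thm}

We work with an explicit forty-dimensional space $V$ of sections of $\WW$, built from the maximal minors of the universal matrix. The central step is a Noether--Lefschetz statement.

\begin{proposition}\label{prop:NL}
For very general $\sigma\in V$, the zero locus $S=Z(\sigma)$ is a K3 surface with $\Pic(S)=\bz h$.
\end{proposition}

The Noether--Lefschetz theorem for very ample vector bundles \cite{Spa95} does not apply, since $\WW$ is not even globally generated. We study instead the square of the zero locus of the generic section, over the function field of $V$. A general point of $X$ is a sextuple of points in $\bp^2$. The number of conditions that two points of $X$ impose on $V$ depends only on the space of cubics containing both sextuples. Counting such pairs gives generators for the cycles of codimension at most two on the square, and each codimension supplies one part of Proposition~\ref{prop:NL}:
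\begin{itemize}
\item codimension zero shows that $S$ is connected;
\item codimension one shows that $S$ is not an abelian surface and that $h$ is primitive;
\item codimension two shows that the Picard rank is one.
\end{itemize}
Once $\Pic(S)=\bz h$, the bundles $E$, $F$ and $\sho_S^{\oplus9}/E^*$ are stable for a simple reason. Mukai's inequality for these three bundles, combined with $c_2(T_S)=24$, leaves a single possibility for the numerical invariants. Dominance follows by counting parameters.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls standard facts on $X$ and on stable bundles over K3 surfaces. Section~\ref{sec:ambient} defines $V$ and relates $X$ to sextuples of points. Section~\ref{sec:strata} contains the dimension count for pairs and its consequences for cycles. Section~\ref{sec:models} proves Proposition~\ref{prop:NL}, Theorem~\ref{thm:main} and the two corollaries.

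\paragraph{Attribution.}
No result of \cite{Men26a} is assumed, but the two proofs share some elementary ingredients. Lemma~\ref{lem:generation} is a form of \cite[Proposition~3.2]{Men26a}, proved here without the classification in \cite{EH88}. Lemmas~\ref{lem:stable} and~\ref{lem:hom} are standard arguments of Lazarsfeld \cite{Laz86}, Mukai \cite{Muk87} and Yoshioka \cite[Lemma~2.1]{Yos99}, versions of which also appear in \cite{Men26a}. The parameter count of Section~\ref{subsec:dominance} is observed after the fact in \cite[Section~6.3]{Men26a}; here it is the proof of dominance. Relation~\eqref{eq:ch2} and the proof of Corollary~\ref{cor:franchetta} follow the genus $16$ case of \cite{PSY17}.

Proving irreducibility through a fibre square is the method of \cite{Jou83}. The description of cycles on a fibre square through its strata comes from Voisin \cite{Voi13} and Fu--Laterveer--Vial \cite{FLV19}. Our use of it to bound the Picard rank is an algebraic analogue of the use of moments to study monodromy, as in \cite{Kat04}.

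\paragraph{AI disclosure.}
This article was written by an AI model. No step relies on machine computation.

\section{Preliminaries on Kronecker moduli and bundles on K3 surfaces}\label{sec:prelim}

\subsection{The quotient construction and universal bundles}

We view a linear map $M:\bc^3\to\bc^4\otimes W$ as a $4\times3$ matrix of linear forms on $\bp^2=\operatorname{Proj}\Sym W$. A \emph{subrepresentation of dimension $(k,l)$} is a pair of subspaces $C\subset\bc^3$ and $C'\subset\bc^4$, of dimensions $k$ and $l$, with $M(C)\subset C'\otimes W$. The matrix is \emph{stable} if it has no subrepresentation of dimension $(1,1)$, $(2,2)$ or $(3,3)$.

The stable matrices form a principal $(GL_3\times GL_4)/\bc^*$-bundle over the fine moduli space $X$ \cite{Kin94}, and $\Pic(X)=\bz L$ with $L$ ample \cite{FRS21}. The tangent sequence of this principal bundle gives the exact sequence
\begin{equation}\label{eq:tangent}
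0\longrightarrow\sho_X\longrightarrow\End(\shE)\oplus\End(\shF)\longrightarrow\shE^*\otimes\shF\otimes W\longrightarrow T_X\longrightarrow0 .
\end{equation}
Hence $K_X^{-1}=L^3=\det\WW$, and $X$ is Fano. In particular $H^2(X,\bq)=\bq\,c_1(L)$, and $\Pic(X\times X)$ is generated by the two pullbacks of $L$.

\subsection{Stable bundles on K3 surfaces of Picard rank one}

Let $S$ be a K3 surface with $\Pic(S)=\bz h$ and $h$ ample. Stability always means slope-stability, and a sheaf of rank $r$ with $c_1=dh$ has slope $d/r$. The Mukai vector of a sheaf $T$ is $v(T)=(\rk T,\,c_1(T),\,\rk T+\ch_2(T))$. It is integral, and $\chi(T,T')=-\langle v(T),v(T')\rangle$ for the pairing $\langle(r,c,t),(r',c',t')\rangle=cc'-rt'-r't$. A stable bundle $T$ is simple, so Serre duality gives \emph{Mukai's inequality}
\begin{equation}\label{eq:mukai}
v(T)^2\ge-2 .
\end{equation}
Recall also that a nonzero map between stable bundles of equal slope is an isomorphism.

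\begin{lemma}\label{lem:stable}
A globally generated bundle $T$ on $S$ with $c_1(T)=h$ and $H^0(T^*)=0$ is stable.
\end{lemma}

\begin{proof}
Let $Q$ be a torsion-free quotient of rank $r$, with $0<r<\rk T$. Then $r$ general sections give inclusions $\sho_S^{\oplus r}\subset Q\subset Q^{**}$, so $c_1(Q)=dh$ with $d\ge0$. If $d=0$, the composite has nowhere vanishing determinant. Then $Q$ is trivial, contrary to $H^0(T^*)=0$. Hence $d/r\ge1/r>1/\rk T$.
\end{proof}

\begin{lemma}\label{lem:hom}
Suppose that $h^2=40$, and let $E,F$ be stable bundles with $v(E)=(4,h,5)$ and $v(F)=(3,h,7)$. Then $F$ is unique up to isomorphism, and $\dim\Hom(E,F)=3$.
\end{lemma}

\begin{proof}
If $F'$ is a second such bundle, then $\chi(F,F')=2$. By Serre duality there is a nonzero map in one direction, and it is an isomorphism.

We have $\chi(E,F)=3$ and $\Ext^2(E,F)=\Hom(F,E)^*=0$. Since $\Ext^1(E,F)=\Ext^1(F,E)^*$, it remains to show that every extension $0\to E\to T\to F\to0$ splits. The vector $v(T)=(7,2h,12)$ has square $-8$, so $T$ is not stable. It therefore has a stable saturated, hence locally free, subsheaf $C$ of rank at most $6$ and slope at least $2/7$. As $2/7>1/4$, the map $C\to F$ is nonzero, and the slope of $C$ is at most $1/3$. The only number in $[2/7,1/3]$ with denominator at most $6$ is $1/3$. So $C\to F$ is an isomorphism, and it splits the extension.
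\end{proof}

\section{\texorpdfstring{The ambient moduli space $X$ and sextuples of points in $\bp^2$}{The ambient moduli space X and sextuples of points in the plane}}\label{sec:ambient}

\subsection{Sections of the universal bundles}

Let $A=\Sym^3W$ be the ten-dimensional space of cubics. For a subspace $\Lambda\subset A$, let
\[
\Syz(\Lambda)=\ker(\Lambda\otimes W\to\Sym^4W)
\]
be its space of linear syzygies. Then $B=\Syz(A)$ has dimension $15$.

A matrix $M$ defines a map $\bc^4\to A$, which sends the $i$-th basis vector to the signed maximal minor omitting row $i$. Since $\det\shE=\det\shF$, these maps descend to a morphism $\shE^*\to A\otimes\sho_X$. The columns of $M$ are syzygies among its minors, so composing with $\shF^*\to\shE^*\otimes W$ gives a morphism $\shF^*\to B\otimes\sho_X$. Write $A_x\subset A$ and $B_x\subset B$ for the images of the fibres at $x\in X$. Dually, each element $\sigma=(g_1,g_2,f)$ of the forty-dimensional space
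\[
V=B^*\oplus B^*\oplus A^*
\]
defines a section of $\WW$, and
\begin{equation}\label{eq:vanishing}
\sigma(x)=0\quad\Longleftrightarrow\quad g_1|_{B_x}=g_2|_{B_x}=0\ \text{ and }\ f|_{A_x}=0 .
\end{equation}
Let $D\subset X$ be the closed set where $\dim A_x<4$.

\begin{lemma}\label{lem:generation}
We have $\dim D\le5$, and $\dim A_x=3$ for $x\in D$. Moreover $\dim B_x=3$ for every $x\in X$. Consequently $V$ generates $\WW$ on $X\setminus D$, and a general $\sigma\in V$ has no zero on $D$.
\end{lemma}

\begin{proof}
Let $[M]\in D$. After row operations, the top $3\times3$ block $N$ of $M$ has determinant zero. It has no subrepresentation of dimension $(k,k-1)$, because $M$ would then have one of dimension $(k,k)$. In particular its rows are linearly independent over $\bc$, and so are its columns.

A polynomial matrix of rank one is the product of a column and a row. If $N$ had rank one, one of the two factors would be constant, which is excluded by the previous paragraph. So $N$ has rank two, and its adjugate is $p\,q^{t}$ for columns $p,q$ with $\deg p+\deg q=2$. Since $Np=0$ and $q^tN=0$, neither is proportional to a constant vector. Thus $p$ is linear, and its entries span a space of dimension $2$ or $3$.

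In the first case, column operations give $p=(l_1,l_2,0)^t$ with $l_1,l_2$ independent. The first two columns of $N$ are then $l_2u$ and $-l_1u$ for a constant vector $u$. This is a subrepresentation of dimension $(2,1)$, which is impossible. We may therefore assume $p=(w_1,w_2,w_3)^t$ for a fixed basis of $W$. The rows of $N$ form a basis of the Koszul relations among the $w_i$, so row operations give
\[
N=\begin{pmatrix}0&w_3&-w_2\\-w_3&0&w_1\\w_2&-w_1&0\end{pmatrix}.
\]
The last row $r$ of $M$ is determined modulo the rows of $N$ by the quadric $Q=rp$. We have $Q\ne0$, since the rows of $M$ are independent. Hence $D$ is parametrized by a subset of $\bp(\Sym^2W)=\bp^5$. The minors of $M$ span $Q\cdot W$, which has dimension $3$.

For every $[M]\in X$, the kernel of $\bc^4\to A$ thus has dimension at most one. A nonzero vector in the kernel of $\bc^3\to B$ would give a subrepresentation of dimension $(1,1)$, so $\dim B_x=3$. Finally, the pairs $(x,\sigma)$ with $x\in D$ and $\sigma(x)=0$ form a set of dimension at most $5+31<40$.
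\end{proof}

\subsection{Cubics through six points}

Suppose that the minors of $x=[M]$ have no common factor. By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis95}, the ideal $I\subset R=\Sym W$ that they generate has the resolution
\[
0\longrightarrow R(-4)^{\oplus3}\xrightarrow{\ M\ }R(-3)^{\oplus4}\longrightarrow I\longrightarrow0 .
\]
So $I$ is the saturated ideal of a subscheme $\xi_x\subset\bp^2$ of length six which lies on no conic. We have $x\notin D$ and
\begin{equation}\label{eq:AB}
A_x=H^0(\mathcal I_{\xi_x}(3)),\qquad B_x=\Syz(A_x).
\end{equation}
In particular $A_x$ determines $x$. Let $Y\subset X$ be the open set of points $x$ for which the minors have no common factor and $\xi_x$ has at least five distinct points. A point of $Y$ is thus determined by six points of the plane, or by five points and a tangent direction at one of them.

\begin{lemma}\label{lem:Y}
The map $x\mapsto\xi_x$ is an open immersion $Y\hookrightarrow\Hilb^6(\bp^2)$, and $X\setminus Y$ has codimension at least two.
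\end{lemma}

\begin{proof}
Dropping rank at a given point of $\bp^2$ is an irreducible condition of codimension two on $M$. So the matrices that drop rank somewhere on a fixed line form a proper irreducible closed set. This set contains all matrices whose minors have a common factor. It also contains other matrices, such as the syzygy matrix of $(l_1,l_2)^3$, where $l_1=l_2=0$ is a point of the line. Hence the minors are coprime outside codimension two.

On the locus where they are coprime, $x\mapsto\xi_x$ is an injective morphism between smooth irreducible complex twelvefolds, hence an open immersion. The schemes with at most four distinct points form a proper closed subset of the irreducible divisor of nonreduced schemes \cite{Fog73}, so they also have codimension at least two.
\end{proof}

For a subspace $\Lambda\subset A$, put $Y_\Lambda=\{x\in Y:\Lambda\subset A_x\}$. We call $(\dim\Lambda,\dim\Syz(\Lambda))$ the \emph{type} of $\Lambda$.

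\begin{lemma}\label{lem:systems}
Let $\Lambda\ne0$ and $Y_\Lambda\ne\emptyset$. Then $\dim Y_\Lambda\le6$. If moreover $\dim\Lambda\le3$ and $\Syz(\Lambda)\neq0$, one of the following holds.
\begin{enumerate}[(a)]
\item The type is $(2,1)$. Such $\Lambda$ depend on at most $7$ parameters, and $\dim Y_\Lambda\le5$.
\item The type is $(3,1)$. The base locus of $\Lambda$ is finite, and $\dim Y_\Lambda\le1$.
\item The type is $(3,2)$. Such $\Lambda$ depend on at most $8$ parameters, and $\dim Y_\Lambda\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Six points on a fixed cubic curve, or five points and a direction, depend on six parameters. This proves the first claim. Now let $x\in Y_\Lambda$ and $\Syz(\Lambda)\ne0$, so that $\dim\Lambda\ge2$.

Suppose $\dim\Lambda=2$. A linear syzygy between two independent cubics shows that $\Lambda=q\cdot\langle l_1,l_2\rangle$ for a conic $q$ and independent linear forms $l_1,l_2$. So the type is $(2,1)$, and $\Lambda$ depends on $5+2$ parameters. Away from the point $l_1=l_2=0$, the base scheme of $\Lambda$ is the conic $q$. As $\xi_x$ lies on no conic, it contains this point. It is then determined by five more points on $q$, or by four more points on $q$ and a direction. This is (a).

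Suppose $\dim\Lambda=3$. Represent $x$ by a matrix with signed minors $c_1,\dots,c_4$ such that $\Lambda=\langle c_1,c_2,c_3\rangle$. By \eqref{eq:AB}, $\Syz(\Lambda)$ is the kernel of the last row $\bc^3\to W$, and this row is nonzero. After column operations it is either $(0,l_1,l_2)$ with $l_1,l_2$ independent, or $(0,0,l)$.

In the first case the type is $(3,1)$, and $l_1c_4$ and $l_2c_4$ lie in the ideal generated by $\Lambda$. So the base locus of $\Lambda$ lies in the finite set $\xi_x\cup\{l_1=l_2=0\}$. Only a tangent direction can move in $Y_\Lambda$, which gives (b).

In the second case the type is $(3,2)$. We have $\Lambda=l\Lambda'$, where the net of conics $\Lambda'$ is spanned by the maximal minors of the upper left $3\times2$ block. This net has no common factor, since otherwise $\Lambda=qW$ and $\xi_x$ would lie on the conic $q$. So $\Lambda$ determines $\Lambda'$, and by Hilbert--Burch $\Lambda'$ is the net of conics through a scheme of length three. Thus $\Lambda$ depends on $2+6$ parameters. Expanding $c_4$ along the last column gives $c_4\in W\cdot\Lambda'$, a space of dimension $9-2=7$. Hence $A_x/\Lambda$ is a point of $\bp(W\Lambda'/\Lambda)=\bp^3$. This is (c).
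\end{proof}

\begin{lemma}\label{lem:order-two}
There is a dense open set $Y'\subset Y$ such that no nonzero element of $A^*$ or $B^*$, viewed as a section of $\shE$ or $\shF$, vanishes to order two at a point of $Y'$.
\end{lemma}

\begin{proof}
Consider the maps from the total spaces of $\shE^*|_Y$ and $\shF^*|_Y$ to $A$ and $B$. We claim that both are dominant. The first has a source of dimension $16$, and its fibres over nonzero cubics have dimension at most $6$.

The second is a map between varieties of dimension $15$. For $0\ne\beta\in B\subset A\otimes W$, let $\Lambda$ be the span of the three cubic coefficients of $\beta$. The fibre over $\beta$ is $Y_\Lambda$, and Lemma~\ref{lem:systems} applies. Cases (a) and (c) account for subsets of the source of dimensions at most $7+1+5$ and $8+2+3$, both less than $15$. In case (b) the fibre contains only finitely many reduced schemes. So the map is generically finite, and the claim follows.

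Both maps are therefore submersive on dense open sets. Let $Y'$ be the intersection of the images of these sets in $Y$. The pullback of a nonzero linear form on $A$ or $B$ has no critical point where the map is submersive. If the corresponding section vanished to order two at $x$, this pullback would be critical along the whole fibre over $x$. Hence $x\notin Y'$.
\end{proof}

\section{Strata of pairs and dimension analysis}\label{sec:strata}

\subsection{Classification of the strata}

Let $\Sigma_{a,b}\subset Y\times Y$ be the locally closed set of pairs $(x,y)$ for which $A_x\cap A_y$ has type $(a,b)$. By \eqref{eq:AB} we have $B_x\cap B_y=\Syz(A_x\cap A_y)$. So by \eqref{eq:vanishing} such a pair imposes $(8-a)+2(6-b)$ conditions on $V$. The part $\mathcal P_{a,b}$ of
\[
\mathcal P=\{(x,y,\sigma)\in Y\times Y\times V:\sigma(x)=\sigma(y)=0\}
\]
lying over $\Sigma_{a,b}$ is therefore a vector bundle of rank $20+a+2b$.

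\begin{proposition}\label{prop:strata}
Only the following types can occur, and the dimensions are at most those shown.
\[
\begin{array}{c|cccccccc}
\toprule
(a,b)&(0,0)&(1,0)&(2,0)&(3,0)&(2,1)&(3,1)&(3,2)&(4,3)\\
\midrule
\dim\Sigma_{a,b}&24&21&19&18&17&16&14&12\\
\dim\mathcal P_{a,b}&44&42&41&41&41&41&41&42\\
\bottomrule
\end{array}
\]
The stratum $\Sigma_{0,0}$ is open, $\Sigma_{4,3}$ is the diagonal, and $\Sigma_{1,0}$ has at most one irreducible component of dimension $21$.
\end{proposition}

\begin{proof}
The last row follows from the row above it. If $a=4$, then $A_x=A_y$ and $x=y$. If $a\le3$ and $b>0$, we apply Lemma~\ref{lem:systems} to $\Lambda=A_x\cap A_y$. Cases (a) and (c) give the bounds $7+5+5$ and $8+3+3$. In case (b) we choose $x$, then the hyperplane $\Lambda\subset A_x$, then $y\in Y_\Lambda$, which gives $12+3+1$.

For the remaining types, consider
\[
\mathcal T=\{(x,y,[c])\in Y\times Y\times\bp(A): c\in A_x\cap A_y\}.
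\]
Its part over the singular cubics has dimension at most $8+6+6=20$. Its part over the smooth cubics $C$ is open in the family of products $C^{(6)}\times C^{(6)}$ of symmetric powers, which is irreducible of dimension $21$. Two general divisors of degree six on $C$ lie on no second cubic, by B\'ezout's theorem. So the subset of $\mathcal T$ where $a\ge2$ has dimension at most $20$. The fibres of $\mathcal T$ over $\Sigma_{a,b}$ are projective spaces of dimension $a-1$. This proves the claims on $\Sigma_{1,0}$, and gives $\dim\Sigma_{a,0}\le21-a$ for $a=2,3$.
\end{proof}

\subsection{Cycles on the square of the generic zero locus}

Let $K=\bc(V)$, and let $S_K\subset X_K$ be the zero locus of the generic section $(g_1,g_2,f)$. Products of $K$-schemes are taken over $K$. We write $p_1,p_2$ for the projections of $S_K\times S_K$, and $h_i=p_i^*h$.

\begin{proposition}\label{prop:square}
The generic zero locus has the following properties.
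\begin{enumerate}[(i)]
\item $S_K$ is a smooth, geometrically connected surface with trivial canonical bundle.
\item $\Pic(S_K\times S_K)$ is generated by $h_1$ and $h_2$.
\item $\CH^2(S_K\times S_K)_\bq$ is spanned by the diagonal $\Delta$, by classes restricted from $X\times X$, and by surfaces that one of the projections maps to a closed point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S\subset(X\setminus D)\times V$ be the universal zero locus. By Lemma~\ref{lem:generation} it is a vector bundle of rank $30$ over $X\setminus D$, hence smooth and irreducible of dimension $42$, and its generic fibre over $V$ is $S_K$. If $\mathcal S\to V$ were not dominant, its fibres would have dimension at least $3$ at every point. Then $\dim\mathcal P\ge45$, contrary to Proposition~\ref{prop:strata}. So $S_K$ is a nonempty smooth irreducible surface. Its canonical bundle is trivial by adjunction. By Lemma~\ref{lem:Y}, the open set $S_K^\circ=S_K\cap Y_K$ has finite complement in $S_K$.

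The generic fibre of $\mathcal P\to V$ is $S^\circ_K\times S^\circ_K$. Let $G$ be the generic fibre of $\mathcal P_{0,0}\to V$, an open subset of $S_K\times S_K$. Passing to the generic fibre lowers the dimension of each dominant component by $40$. By Proposition~\ref{prop:strata}, the complement of $G$ in $S_K\times S_K$ thus has dimension two. Its two-dimensional components are $\Delta$, at most one surface $\Gamma$ coming from $\Sigma_{1,0}$, and surfaces lying over the finitely many points of $S_K\setminus S_K^\circ$.

Now $\mathcal P_{0,0}$ is a vector bundle over an open subset of $X\times X$. Hence $G$ is irreducible, and the pullback
\begin{equation}\label{eq:onto}
\CH^i(X\times X)\longrightarrow\CH^i(G)
\end{equation}
is surjective for all $i$, by localization and homotopy invariance \cite[Sections~1.8--1.9]{Ful98}.

Since $S_K\times S_K$ has pure dimension four, $G$ is dense in it. So $S_K\times S_K$ is irreducible. The field $K'=H^0(\sho_{S_K})$ therefore has the property that $K'\otimes_KK'$ is a field. This forces $K'=K$ and proves (i). Assertion (ii) is \eqref{eq:onto} for $i=1$, because the complement of $G$ contains no divisor.

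By \eqref{eq:onto} for $i=2$, the group in (iii) is spanned by the listed classes together with $\Gamma$, if $\Gamma$ exists. To eliminate $\Gamma$, consider on $S_K^\circ\times S_K^\circ$ the sum map
\[
p_1^*E^*\oplus p_2^*E^*\longrightarrow\ker(f)\otimes\sho
\]
from a bundle of rank $8$ to a trivial bundle of rank $9$. It drops rank exactly where $A_x\cap A_y\ne0$, that is, off $G$. This locus has the expected codimension two. By the Thom--Porteous formula \cite[Theorem~14.4]{Ful98}, the class $c_2(-p_1^*E^*-p_2^*E^*)$ is a combination of its components $\Delta$ and $\Gamma$ with positive coefficients. This class comes from $X\times X$. Hence $\Gamma$ is a rational combination of the classes listed in (iii).
\end{proof}

\section{Projective models}\label{sec:models}

\subsection{The Picard group and primitivity of the polarization}

\begin{proof}[Proof of Proposition~\ref{prop:NL}]
The data $X$, $\WW$, $V$ are defined over $\bq$. Let $\sigma\in V$ have coordinates that are algebraically independent over $\bq$. There is a field isomorphism $\overline K\simeq\bc$ taking the generic section to $\sigma$, and it identifies $S=Z(\sigma)$ with $S_K\otimes_K\overline K$. By Proposition~\ref{prop:square}(i), $S$ is a K3 surface or an abelian surface.

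\emph{The surface is K3.} Otherwise $S_K$ is a torsor under its Albanese surface $J$, and there is a difference map $S_K\times S_K\to J$. The pullback of an ample class on $J$ has the form $mh_1+nh_2$, by Proposition~\ref{prop:square}(ii). It is ample on the fibres of both projections, so $m,n>0$. It is also trivial on the diagonal, so $m+n=0$. This is a contradiction.

\emph{The Picard rank is one.} Let $h^\perp\subset H^2(S,\bq)$ be the primitive cohomology. We let the generators in Proposition~\ref{prop:square}(iii) act on it as correspondences. The diagonal acts as the identity. A surface lying over a point of one factor acts as zero. A class from $X\times X$ also acts as zero, because its K\"unneth component in $H^2\otimes H^2$ is a multiple of $h\otimes h$. So every element of $\CH^2(S_K\times S_K)_\bq$ acts on $h^\perp$ as a scalar.

Choose a basis $(e_i)$ of $\Pic(S)_\bq$, and let $(e_i^\vee)$ be the dual basis for the intersection form. The class
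\[
\pi=\sum_i e_i\times e_i^\vee\in\CH^2(S\times S)_\bq
\]
acts on $H^2(S,\bq)$ as the orthogonal projection onto $\Pic(S)_\bq$. It does not depend on the basis, so it is invariant under $\operatorname{Gal}(\overline K/K)$. Averaging the conjugates of a representative shows that it comes from $\CH^2(S_K\times S_K)_\bq$. Hence $\pi$ is a scalar on $h^\perp$. It kills the transcendental cohomology, which is nonzero because $H^{2,0}(S)\ne0$. So the scalar is zero, and $\Pic(S)_\bq=\bq h$.

\emph{The class $h$ is a generator.} Let $H$ be the ample generator of $\Pic(S)\simeq\bz$. It is defined over a finite Galois extension $K'/K$. For each $\gamma\in\operatorname{Gal}(K'/K)$ there is an isomorphism $\gamma^*H\simeq H$, unique up to a scalar. The scalar cancels in the induced isomorphism
\[
\gamma^*(H\boxtimes H^{-1})\simeq H\boxtimes H^{-1}.
\]
These isomorphisms are thus canonical, and so they satisfy the cocycle condition. By Galois descent, $H\boxtimes H^{-1}$ comes from $S_K\times S_K$. By Proposition~\ref{prop:square}(ii), its class is $mh_1+nh_2$ for some integers $m,n$. Restricting to a fibre of $p_2$ gives $H=mh$, whence $H=h$.
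\end{proof}

\subsection{Slope-stability, degree and Mukai vectors}

Fix a dense open set $U\subset V$ such that, for every $\sigma\in U$, the scheme $S=Z(\sigma)$ is a smooth K3 surface and
\begin{equation}\label{eq:U}
S\cap D=\emptyset,\qquad (S\times S)\cap\Sigma_{0,0}\ne\emptyset,\qquad S\cap Y'\ne\emptyset .
\end{equation}
The last two conditions hold for general $\sigma$ because the irreducible varieties $\mathcal P_{0,0}$ and $\mathcal S$ dominate $V$, as seen in the proof of Proposition~\ref{prop:square}.

\begin{proposition}\label{prop:invariants}
Let $\sigma=(g_1,g_2,f)\in U$, and suppose that $S=Z(\sigma)$ has $\Pic(S)=\bz h$. Then:
\begin{enumerate}[(i)]
\item $E$ and $F$ are stable;
\item $h^2=40$, $v(E)=(4,h,5)$ and $v(F)=(3,h,7)$;
\item the elements of $V$ vanishing on $S$ form a space of dimension at most $11$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both bundles are globally generated, since $S\cap D=\emptyset$. The inclusion $E^*\subset A\otimes\sho_S$ gives $H^0(E^*)=\bigcap_{x\in S}A_x$, which is zero by \eqref{eq:U}. As $F^*\subset E^*\otimes W$, we also have $H^0(F^*)=0$. Now apply Lemma~\ref{lem:stable}.

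(ii) Let $I_A\subset A^*$ and $I_B\subset B^*$ consist of the elements vanishing on $S$. The normal bundle of $S$ is $F^{\oplus2}\oplus E$. Since $S$ meets $Y'$, Lemma~\ref{lem:order-two} shows that taking differentials along $S$ gives injections
\begin{equation}\label{eq:differentials}
I_A\hookrightarrow\Hom(F^{\oplus2}\oplus E,\,E),\qquad I_B\hookrightarrow\Hom(F^{\oplus2}\oplus E,\,F).
\end{equation}
By stability the first target is one-dimensional, so $I_A=\bc f$. The rank-five bundle
\[
Q=(\ker(f)\otimes\sho_S)/E^*
\]
is globally generated, with $c_1(Q)=h$ and $H^0(Q^*)=I_A/\bc f=0$. It is therefore stable as well. Write $v(E)=(4,h,s)$ and $v(F)=(3,h,t)$ with $s,t\in\bz$. Then $v(Q)=(5,h,9-s)$, and \eqref{eq:mukai} for $F$, $E$ and $Q$ reads
\begin{equation}\label{eq:three}
6t\le h^2+2,\qquad 8s\le h^2+2,\qquad 10(9-s)\le h^2+2 .
\end{equation}

Put $e=\ch_2(E)$ and $e'=\ch_2(F)$. From \eqref{eq:tangent} and the normal bundle sequence,
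\[
\ch_2(T_S)=3(3e+4e'-h^2)-(8e-h^2)-(6e'-h^2)-(2e'+e)=4e'-h^2 .
\]
In other words,
\begin{equation}\label{eq:ch2}
h^2=4\ch_2(F)+c_2(T_S)\qquad\text{in }\CH^2(S)_\bq .
\end{equation}
Taking degrees gives $h^2=4(t-3)+24=4t+12$. The first inequality of \eqref{eq:three} now says that $t\le7$, so $h^2\le40$. The other two then give $s\le5$ and $9-s\le4$, so $s=5$. Going back to the second inequality, we find $h^2\ge38$. Since $4$ divides $h^2$, it follows that $h^2=40$ and $t=7$.

(iii) By Lemma~\ref{lem:hom} and \eqref{eq:differentials}, $\dim I_B\le2+3$. The space in question is $I_B\oplus I_B\oplus I_A$.
\end{proof}

\subsection{The classifying morphism}\label{subsec:dominance}

The degree and the divisibility of $h$ are constant in a connected smooth projective family. By Propositions~\ref{prop:NL} and~\ref{prop:invariants}, we therefore have a classifying morphism $\mu:U\to\MM_{21}$.

Choose a point $[(S,h)]$ in its image with $\Pic(S)=\bz h$, and let $\Phi\subset U$ be the reduced fibre over this point. Such a surface has no nontrivial automorphism \cite[Corollary~15.2.12]{Huy16}, so the family over $\Phi$ is canonically $S\times\Phi$. Each $\sigma\in\Phi$ thus gives an embedding $S\hookrightarrow X$ and bundles $E_\sigma,F_\sigma$ on $S$, to which Proposition~\ref{prop:invariants} applies. The moduli space $S'=M_S(4,h,5)$ of stable sheaves with the primitive isotropic Mukai vector $(4,h,5)$ is a K3 surface \cite[Theorem~1.4]{Muk87}.

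\begin{proposition}\label{prop:dominant}
The morphisms $\mu:U\to\MM_{21}$ and $\Phi\to S'$, $\sigma\mapsto[E_\sigma]$, are dominant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom}, all the $F_\sigma$ are isomorphic to one bundle $F$. Consider the fibre of $\Phi\to S'$ over a point $[E]$ of the image. For $\sigma$ in this fibre, the embedding $S\hookrightarrow X$ classifies a family of matrices $F^*\to E^*\otimes W$. So it is determined by a point of
\[
\bp\bigl(\Hom(E,F)\otimes W\bigr)=\bp^8 .
\]
Once the embedding is fixed, $\sigma$ lies in a space of dimension at most $11$, by Proposition~\ref{prop:invariants}(iii). The fibres of $\Phi\to S'$ therefore have dimension at most $19$. If $d\le2$ is the dimension of the image of $\Phi$ in $S'$, we obtain
\[
21=40-19\le40-\dim\overline{\mu(U)}\le\dim\Phi\le19+d\le21 .
\]
Equality holds throughout, so $\dim\overline{\mu(U)}=19$ and $d=2$.
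\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sections transverse to the zero section form a connected open subset of $H^0(X,\WW)$, over which the zero loci form a smooth projective family. This subset contains the sections given by $U$. By Propositions~\ref{prop:NL} and~\ref{prop:invariants}, one member of the family is a K3 surface satisfying (i) and (ii). Being a K3 surface, property (i) and the values of the Mukai vectors are invariant under deformation, and slope-stability is an open condition. So the general member has the same properties. The classifying map is dominant because $\mu$ is dominant.
\end{proof}

\begin{corollary}\label{cor:unirational}
The variety $\MM_{21}$ is unirational.
\end{corollary}

\begin{proof}
It is dominated by $U$, which is open in a vector space.
\end{proof}

By \cite{BV04}, a projective K3 surface $S$ has a class $c_S\in\CH^2(S)$ of degree one such that $c_2(T_S)$ and all products of two divisors are multiples of $c_S$. Let $\MM_{21}^\circ\subset\MM_{21}$ be the open set of polarized surfaces without nontrivial automorphisms, and let $\mathcal S_{21}^\circ\to\MM_{21}^\circ$ be the universal surface. The next statement is the genus $21$ case of O'Grady's conjecture \cite[Section~5]{OG13}. Meng obtains it from a criterion of Lu \cite{Lu26}. Proposition~\ref{prop:dominant} allows the more direct argument of \cite[Section~3]{PSY17}.

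\begin{corollary}\label{cor:franchetta}
Every class $\alpha\in\CH^2(\mathcal S_{21}^\circ)$ restricts on every fibre $S$ to a multiple of $c_S$.
\end{corollary}

\begin{proof}
The group of zero-cycles on a K3 surface is torsion-free \cite{Roi80}, so we may use rational coefficients. Pull $\alpha$ back to the family over $U^\circ=\mu^{-1}(\MM_{21}^\circ)$. The total space of this family is open in the vector bundle $\mathcal S$ over $X\setminus D$, so the pullback comes from $\CH^2(X)$. The Chow ring of $X$ is generated by the Chern classes of $\shE$ and $\shF$ \cite{KW95}. Relation \eqref{eq:ch2} holds on every smooth two-dimensional zero locus, and shows that $c_2(F)$ is a multiple of the Beauville--Voisin class. Hence there are constants $m,n\in\bq$ with
\[
\alpha|_{Z(\sigma)}=m\,c_{Z(\sigma)}+n\,c_2(\shE|_{Z(\sigma)})\qquad\text{for all }\sigma\in U^\circ .
\]

Suppose $n\ne0$, and let $\sigma$ vary in the fibre $\Phi$ chosen above. The left side is constant, so $c_2(E_\sigma)\in\CH^2(S)$ is constant. Two sheaves in $S'$ with the same class $c_2\in\CH^2(S)$ are rationally equivalent as points of $S'$ \cite{MZ20}. By Proposition~\ref{prop:dominant}, all points of a dense open subset of $S'$ are then rationally equivalent, so $\CH_0(S')=\bz$. By Mumford's theorem \cite{Mum68}, this is impossible for a surface with a nonzero holomorphic two-form. Therefore $n=0$.

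Thus $\alpha-\frac m{24}c_2(T_{\mathcal S^\circ_{21}/\MM^\circ_{21}})$ vanishes on the general fibre. By specialization \cite[Section~1.1.2]{Voi14}, it vanishes on every fibre.
\end{proof}

\end{document}
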